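# Fine structure of the compressible stripe at a smooth quantum Hall edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature Hartree theory of a quantum Hall edge whose positive background rises linearly over a width $L$. The plateaus that the bands seem to develop at the Fermi level are never exactly flat. In the high-field limit we determine their structure for the unscreened Coulomb interaction. The number of times that the band crosses the Fermi level is of order $(L/\ell)^{4/3}$, where $\ell$ is the magnetic length. At a distance $d$ from the nearer end of the ramp, the amplitude of its oscillations decays exponentially in $(d/\ell)^{2/3}$. Both laws are proved from above and from below. The compressible stripe is therefore a comb of filled and empty stripes whose mean spacing becomes much smaller than $\ell$.

---

Electrons at a smooth boundary of a two-dimensional gas in a strong magnetic field screen the confining potential, so that a Landau level becomes pinned at the Fermi energy. The pinning is exact in the electrostatic theory of Chklovskii, Shklovskii and Glazman [1], and in its Thomas-Fermi extensions at zero temperature [2,3]. Brey, Palacios and Tejedor [4] solved the Schrödinger and Poisson equations numerically. For wide boundaries they found plateaus with small oscillations about the Fermi level, which they regarded as physically immaterial. Later quantum calculations examined the role of temperature [5], the crossover from edge channels to stripes [6] and, with exchange, the appearance of additional edge branches [7]. To our knowledge, none of these works determines how flat the zero-temperature Hartree plateau is, or how many channels it contains as the edge widens. We answer both questions in the high-field limit.

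We take the model of Ref. [4]. The electrons lie between hard walls at $x=0$ and $x=W\ge 2L$, in the neutralizing background

$$\rho_+(x)=n_+\min\{x/L,\ 1,\ (W-x)/L\},\qquad 0\le x\le W. \tag{1}$$

Apart from the Zeeman shift, the bands $\varepsilon_n(x_0)$ are the eigenvalues of

$$H(x_0)=-\frac{\hbar^2}{2m^*}\partial_x^2+\frac{m^*\omega_c^2}{2}(x-x_0)^2+eV(x),\tag{2}$$

where $V$ is the logarithmic potential of the net charge. A standard analyticity argument [8] already excludes exact plateaus, at any field and filling factor.

**Theorem 1.** *For any bounded $V$, in particular a selfconsistent one, the equation $\varepsilon_n(x_0)=E_F$ has finitely many solutions $(n,x_0)$.*

*Proof.* The family $H(x_0)$ is analytic and its eigenvalues are simple, so each $\varepsilon_n$ is real analytic. The energy $\varepsilon_n-\inf eV$ exceeds both $(n+\frac12)\hbar\omega_c$ and $\frac12m^*\omega_c^2\,\mathrm{dist}(x_0,[0,W])^2$. Hence only finitely many bands reach $E_F$, each is nonconstant, and each does so within a compact set. ∎

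To count these solutions we take bulk filling factor 2 and $\hbar\omega_c\gg e^2/\epsilon\ell$. We keep only the lowest Landau level, and represent the walls by restricting the orbit centres to $[0,W]$. The units of length, density and energy are $\ell$, $n_+$ and $2e^2/\epsilon\ell$. Let $g_\sigma$ be the normalized Gaussian of variance $\sigma$, and put $g=g_{1/2}$, $G=g_1$ and $D=-i\partial_x$. An occupation $0\le\nu(x)\le1$ gives the density, the potential and the band

$$\rho=g*\nu,\qquad |D|V=\rho-\rho_+,\qquad u=\varepsilon_0-E_F=g*V,\tag{3}$$

where the Fermi level has been absorbed in $V$. The ground state minimizes $\int|\hat\rho-\hat\rho_+|^2|k|^{-1}dk$ among neutral states. This functional is strictly convex and weakly lower semicontinuous, so it has a unique minimizer. On $[0,W]$ the minimizer satisfies

$$\nu=1\ \text{ where } u<0,\qquad \nu=0\ \text{ where } u>0.\tag{4}$$

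The function $u$ is entire. It does not vanish identically, since $\rho$ is entire and $\rho_+$ is not. Let $N$ be the number of its sign changes in $(0,L)$, and put $d(x)=\max\{0,\min(x,L-x)\}$.

**Theorem 2.** *There is a constant $C$ such that the following hold for large $L$, uniformly in $W\ge2L$. For each $\eta>0$ and $d(x)\ge d_\eta$,*

$$|u(x)|\le L^{-1}\exp\!\big[-(\tfrac12-\eta)(6\pi d)^{2/3}\big].\tag{5}$$

*For $d(x)\ge C$,*

$$\max_{|x'-x|\le Cd^{1/3}}|u(x')|\ge L^{-1}\exp(-Cd^{2/3}).\tag{6}$$

*The number of Fermi points obeys*

$$\big(c_*-o(1)\big)L^{4/3}\le N\le CL^{4/3},\qquad c_*=\frac{3(3\pi)^{1/3}}{4\pi}\simeq0.504 .\tag{7}$$

The exponents have a simple origin, which we describe heuristically before giving the proof. A comb of local wave number $q$ modulates the band with amplitude $e^{-q^2/2}$. If this amplitude decays as $e^{-2ax}$, so that $2a=qq'$, the modulation is displaced from the comb by a phase $qa$. Without a displacement, the occupied stripes would sit at the maxima of their own repulsive potential. Selfconsistency therefore needs $\cos qa=-1$, and the choice $qa=\pi$ gives $q^3=6\pi d$.

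The same exponent and cube-root profile occur for the mass points of the optimal input of a Gaussian communication channel. They were predicted there by Abbott and Machta [9] and recently proved [10–12]. Reference [10] derives a lower bound from stretched-exponential flatness, as we do. Reference [11] identifies the half-period displacement, and its spacing law becomes $q^3=6\pi d$ once the Gaussian widths are matched. Its zero counting rests on the total positivity of the Gaussian kernel, which the long-range Coulomb kernel lacks. We instead compare the ground state with displaced copies of itself under a weight, an idea familiar from the multipliers of Zames and Falb [13], and combine this with sliding barriers.

The proof begins with the electrostatic energy. Below, $c$, $C$ and the constants implied by $\lesssim$ are independent of $L$ and $W$. Near each corner of the trapezoid, $g*\rho_+-\rho_+$ is a localized bump of charge $\pm1/(4L)$. Take as trial occupation $\rho_+$, with a charge $1/(4L)$ moved from $[1,2]$ to $[L-2,L-1]$, and likewise at the other edge. The net density then consists of four localized neutral pieces of size $1/L$. Hence $\int|k||\hat V|^2dk\lesssim L^{-2}$, and for any Fourier multiplier $M$,

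$$|M(D)V|\lesssim L^{-1}\Big(\int|M(k)|^2|k|^{-1}dk\Big)^{1/2}.\tag{8}$$

In particular $G*\nu=g*\rho_++O(1/L)$. The integrals of $\nu$ and $1-\nu$ over $[x,x+1]$ are therefore $\lesssim(1+|x|)/L$ and $\lesssim(1+|x-L|)/L$, respectively.

It follows that $\nu$ cannot vanish on $[x-r,x+r]\subset[0,L]$ if $r$ is a large constant. Otherwise $G*\nu(x)\lesssim e^{-r^2/3}(1+x)/L$, whereas $G*\nu(x)\ge(x-C)/L$. The same applies to $1-\nu$. Thus $u$ has a zero in every such interval, and (8) gives

$$|u(x)|\lesssim L^{-1}\big(1+\mathrm{dist}(x,[0,L])\big)^{1/2}.\tag{9}$$

Put $\vartheta(x)=[1+\min(|x|,|x-L|)]/L$, and call $F$ *tame* if $\int_x^{x+1}|F|\lesssim\vartheta(x)$. For tame $F$ we have $|G*F(x+iy)|\lesssim\vartheta(x)e^{y^2/2}$. The energy bound gives $\|V-u\|_2\lesssim1/L$, so $V$ is tame and $|u(x+iy)|\lesssim\vartheta(x)e^{y^2}$.

We remove the long range of the interaction by an Ewald splitting. Define

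$$\mathcal M(k)=k\,\mathrm{erf}(k/\sqrt3),\qquad \mathcal N(k)=\big(|k|-\mathcal M(k)\big)e^{k^2/4},\qquad \Lambda=\frac2{\sqrt\pi}\int_0^{1/\sqrt3}g_{2s^2}\,ds,$$

so that $\hat\Lambda=\mathcal M/k^2$. Set $m=\rho_++\mathcal N(D)V$ and $w=\nu-m$. By (8), both $m-\rho_+$ and $m'$ are $O(1/L)$, so $w$ is tame. With $b=\rho_+-g*\rho_+$, Eq. (3) becomes

$$g*w=\mathcal M(D)V+b,\qquad G*w=-\Lambda*u''+g*b.\tag{10}$$

The term $b$ is a sum of pieces $O(L^{-1}e^{-(x-x_c)^2})$, one for each corner $x_c$.

Let $\hat\kappa=[1-\mathrm{erf}^2(k/\sqrt3)]e^{k^2/4}$. Since $|\hat\kappa(k+iy)|\lesssim e^{-k^2/12+Cy^2}$, the kernel $\kappa$ has Gaussian decay, as does $\Lambda$. Convolving the first identity in (10) with $\Lambda$ gives

$$V=\Lambda*g*w+\kappa*u-\Lambda*b=g*\Phi-\Lambda*b,\tag{11}$$

where $\Phi=\Lambda*w+\kappa*V$ is tame.

If $d(x)$ exceeds a constant $d_0$, then $m$ and $1-m$ are $\gtrsim\vartheta$. For such $x$ and every $x'$, Eq. (4) implies

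$$-u(x)w(x)\gtrsim\vartheta(x)|u(x)|,\qquad u(x)\big[w(x')-w(x)\big]\ge-\frac CL|x-x'|\,|u(x)|.\tag{12}$$

All these properties survive the substitution $x\to L-x$, $\nu\to1-\nu$, $\rho_+\to1-\rho_+$, $V\to-V$. A result proved on $[0,L/2]$ therefore holds on the other half of the ramp as well.

We use three elementary facts. Approximating $u$ by its Taylor polynomial of degree $J$, and applying the Markov and Nikolskii inequalities, gives

$$\sup_{[x-1,x+1]}\big(|u|+|u''|\big)\lesssim J^6\Big(\int_{x-1}^{x+1}|u|+2^{-J}\vartheta(x)\Big).\tag{13}$$

For $0<\sigma<1$, the inversion formula for Gaussian smoothing reads

$$g_\sigma*F(x)=\int (G*F)(x+iy)\,g_{1-\sigma}(y)\,dy.\tag{14}$$

For $\chi=e^{2ax-\gamma x^2}$, completing the square gives

$$g_\sigma*(\chi F)(x)=(g_\sigma*\chi)(x)\,\big(g_{\sigma/(1+2\gamma\sigma)}*F\big)\Big(\frac{x+2a\sigma}{1+2\gamma\sigma}\Big).\tag{15}$$

The oscillations originate at the corners of the background, as the next lemma shows.

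**Lemma 1.** *For each fixed interval $I$, $\liminf_{L\to\infty}L\int_I|u|>0$.*

*Proof.* Otherwise, by Montel's theorem, $Lu\to0$ locally uniformly along a sequence. Convolution with $g$ is injective, so $LV\to0$ as a tempered distribution. By (10), $L\rho_+-Lg*(w+\rho_+)\to0$. The functions $Lg*(w+\rho_+)$ form a normal family of entire functions. A subsequence of $L\rho_+$ thus has an entire limit. This limit equals $x$ for $x>0$ and is nonnegative for $x<0$, which is impossible. ∎

We say that there is a *hole of size $K$ at $X$*, with $1\ll K\le X/10\le L/20$, if $|u|\le\vartheta e^{-K^2}$ on $[X-5K,X+5K]$. Everything beyond a hole can be cut away. Let $\zeta=G*1_{(-\infty,X]}$, let $b_0$ be the part of $b$ due to corners $x_c\le0$, and define

$$w^\#=\zeta w,\qquad V^\#=g*(\zeta\Phi)-\Lambda*b_0,\qquad u^\#=g*V^\#,\qquad \tau(x)=\vartheta(x)e^{-cK^2-c(x-X)^2}.$$

**Lemma 2.** *Given a hole, $u^\#=u+O(\tau)$ for $x\le X$, and $u^\#=O(\tau)$ for $x\ge X-K$. The cut functions satisfy (10) and (11), with $b_0$ in place of $b$, up to errors $O(\tau)$. For $x\ge d_0$ and $|x-x'|\le K/2$ they satisfy (12) up to errors $O(\tau(x))\,(|w(x)|+|w(x')|+\vartheta(x))$.*

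*Proof.* Let $F$ be $w$ or $\Phi$. By (10), (11) and (13), $|G*F|\lesssim\vartheta e^{-cK^2}$ for $|x-X|\le4K$. Apply the two-constants theorem in half discs of radius $c'K$, with $c'$ small, and then (14). This gives $|g_{1/4}*F|\lesssim\vartheta e^{-cK^2}$ for $|x-X|\le3K$, with a smaller $c$. Now

$$g*(\zeta F)(x)=\int_{-\infty}^Xg_{3/2}(x-\xi)\,(g_{1/3}*F)\Big(\frac{2x+\xi}3\Big)d\xi .$$

Together with the Gaussian tails of $\zeta$ and $1-\zeta$, this shows that $g*(\zeta F)=O(\tau)$ for $x\ge X-2K$. Likewise $g*((1-\zeta)F)=O(\tau)$ for $x\le X+2K$. The same bounds hold for two derivatives.

To the left of $X$ the cut therefore changes each term of (10) and (11) by $O(\tau)$, and to the right each term is itself $O(\tau)$. For (12), use $u^\#=u+O(\tau)$ and the closeness of $\zeta$ to 1 when $x\le X-K$, and $u^\#=O(\tau)$ otherwise. ∎

We measure the local amplitude by

$$v=C_0^{-1}\big(|u|/\vartheta+e^{-d^2/C_0}\big).$$

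The constant $C_0$ is so large that $v\le\frac12$ and $|g*b|+|\Lambda*b|\lesssim\vartheta v$. For cut functions we define $v^\#$ in the same way, with $u^\#$ and $\max(x,0)$ in place of $u$ and $d$. The central step is that certain barriers cannot touch $v$ from above.

**Lemma 3.** *Put $\lambda=\ln q$ and $R=\lambda^3\gamma^{-1/2}$. Suppose that $d(x_0)\ge2R$ and*

$$v(x_0+y)\le\exp\big(-\tfrac12q^2-2ay+\tfrac1{20}\gamma y^2\big)\quad\text{for all } y,\tag{16}$$

*with equality at $y=0$. If $q\ge q_0(\eta)$, neither of the following is possible:*

*(A) $q^{-1/5}\le a\le\lambda^2$ and $\gamma q^2=\min(1,a^2)$;*

*(B) $|a|\le\lambda^{-6}$, $\gamma q^2=\lambda^{-8}$ and $\cos qa\ge-1+\eta$.*

*The same holds for $v^\#$ if $x_0\le X$ and $cK^2\ge q^2+20a^2/\gamma$, with $c$ the constant in $\tau$.*

*Proof.* Move $x_0$ to the origin and divide $u,V,w$ by $\vartheta(x_0)$. Write $U=e^{-q^2/2-2ax}$, and let $\mathcal P$ denote any factor bounded by $e^{C\lambda^4}$. In both cases $q^{-3}\le\gamma\le q^{-2}$ and $a^2/\gamma\le\lambda^4q^2$. Thus $e^{Ca^2}$ and powers of $q$ are factors $\mathcal P$. Powers of $1+|x|$ and $e^{C\gamma|ax|}$ are at most $\mathcal Pe^{\gamma x^2/100}$. For cut functions, the condition on $K$ puts $\tau/\vartheta$ below the barrier (16), so the errors of Lemma 2 fall within the bounds below.

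We first bound the smoothed occupation. Equations (10), (16) and (13), with $J\simeq q^4$, give $|G*w|\le\mathcal PUe^{\gamma x^2/5}$ on the real axis. In a strip $0<y<Y$, the subharmonic function $\ln|e^{-\gamma z^2/5}G*w(z)|$ then has the harmonic majorant

$$(1-y/Y)\ln U(x)+yY/2+\gamma Y^2/5+\ln\mathcal P .$$

At a point where $U(x)<1$, choose $Y^2=-2\ln U(x)$. We obtain

$$|G*w(x+iy)|\le\mathcal Pe^{\gamma x^2/4}e^{-Y^2/2+Y|y|},\qquad |y|\le Y.$$

Insert this in (14), using tameness for $|y|>Y$ and wherever $U\ge1$. For $\sigma>1$, smooth the bound on $G*w$ instead. The result is

$$|g_\sigma*w|\le\mathcal Pe^{\gamma x^2/4}U^{\,s}\qquad\big(\tfrac14\le\sigma\le2,\ \ 0\le s\le\min(\sigma,1)\big).\tag{17}$$

By (11) and (16), the remainder $V-\Lambda*g*w$ obeys the same bound for every $s\in[0,1]$.

Next we show that a single wave number dominates. Let

$$\chi=e^{2ax-\gamma x^2},\quad E=(g*\chi)^{1/2},\quad t=\frac1{2(1+\gamma)},\quad Ax=\frac{x+a}{1+\gamma},\quad\varphi=g_t*w,\quad f=E\varphi .$$

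Explicitly, $E^2=(1+\gamma)^{-1/2}(e^{a^2}\chi)^{1/(1+\gamma)}$. Apply (15) with the Gaussian weight $E$. It shows that $e^{-\sigma k^2/2}\hat f(k)$ is the Fourier transform of $(g_\sigma*E)(x)\,(g_{t+\sigma'}*w)(x')$, where $\sigma'=\sigma(1+O(\gamma))$ and $x'=(x+\sigma a(1+O(\gamma)))(1+O(\gamma))$. The identity continues analytically to small negative $\sigma$. For $\sigma=\pm1/q$, Eq. (17) bounds this product by

$$\mathcal P\exp\big[-(\tfrac12+\sigma)q^2/2-2\sigma ax-\gamma x^2/5\big].$$

Integrating over $x$ and choosing the better sign of $\sigma$, we get

$$|\hat f(k)|\le\mathcal Pe^{-q^2/4}\,e^{-||k|-q|/2}.\tag{18}$$

Call a function negligible if its $L^2$ norm is at most $\mathcal Pe^{-q^2/4-\lambda^5}$. By (18), $f$ and $f'$ are negligible outside the band $||k|-q|\le2\lambda^5$. By (17), all the weighted functions below are negligible outside $|x|\le R$. We omit such terms, and write $O(\cdot)$ for errors in $L^2$ norm.

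For $|x|\le R$ we have $|\ln[E(x)/E(x-y)]|\lesssim\lambda^2|y|+\gamma y^2$. Young's inequality and the band limitation then give

$$E\,(g_\sigma*\varphi)=e^{-\sigma q^2/2}f+O(\lambda^5q^{-3/4}\|f\|),\qquad0\le\sigma\le3q^{-3/2}.$$

In $EV$, the remainder $V-\Lambda*g*w$ and the part $s>q^{-3/4}$ of the integral defining $\Lambda$ are negligible, by (17) with exponent $\frac12+q^{-3/2}$. Integrating the last display over the other part, and setting $\delta=\lambda^5q^{-1/2}$, we find

$$qEV=e^{-\gamma q^2/4}f+O(\delta\|f\|).\tag{19}$$

Put $t'=(1+\gamma)/2$. On the band $e^{i\pi k/q}=-1+O(\lambda^5/q)$, and on $|x|\le R$ we have $E(x)/E(Ax)=e^{-a^2}(1+O(\delta))$. Hence

$$E(x)\,(g_{t'}*w)(x+\pi/q)=-e^{-\gamma q^2/2}f(x)+O(\delta\|f\|),\tag{20}$$

$$E(x)\,\varphi(Ax)=e^{-a^2}f(Ax)+O(\delta\|f\|).\tag{21}$$

We now compare the ground state with a displaced copy. By (15) and $u=g*V$,

$$I_0=\int\chi uw\,dx=\int E^2V(x)\,\varphi(Ax)\,dx,$$

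$$I_1=\int\chi(x)u(x)\,w(A^{-1}x+\pi/q)\,dx=\int E^2V(x)\,(g_{t'}*w)(x+\pi/q)\,dx .$$

In the first form of each integral, the region $|x|>R$ contributes at most $\mathcal Pe^{-q^2/2-\lambda^5}$, by (16). Inside this region's complement, (12) applies.

Equality in (16), together with (13) and the first inequality of (12), gives $-I_0\ge e^{-q^2/2}/\mathcal P$. By (19) and (21), $\|f\|^2\ge e^{-q^2/2}/\mathcal P$. The omitted terms are therefore much smaller than the errors displayed.

The displacement in $I_1$ is $O(\lambda^2)$ on $|x|\le R$, and $d(x_0)\ge q$. The two inequalities of (12) thus give $I_1\ge I_0-O(\delta)|I_0|$. Substituting (19)–(21), we arrive at

$$e^{-\gamma q^2/2}\le-e^{-a^2}\,\frac{\langle f,f\circ A\rangle}{\|f\|^2}+O(\delta).\tag{22}$$

In case (A), the Schwarz inequality bounds the right side by $e^{-a^2}+O(\delta)$. The left side exceeds $e^{-a^2}$ by at least $c\min(1,a^2)\ge cq^{-2/5}\gg\delta$, a contradiction.

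In case (B), $f\circ A$ differs from $f(\cdot+a)$ by $O(\gamma Rq\|f\|)=O(\|f\|/\lambda)$. On the band, $\cos ka=\cos qa+O(1/\lambda)$. So (22) becomes $1\le-\cos qa+O(1/\lambda)$, again a contradiction. ∎

We can now prove the flatness bound (5). Let $\tilde d=L/2-\sqrt{(x-L/2)^2+L}$. It satisfies $|\tilde d'|\le1$ and $|\tilde d''|\le L^{-1/2}$, and $0\le d-\tilde d\le2+2\sqrt d$ on $[0,L]$. With $(\cdot)_+$ denoting the positive part, consider

$$\beta_\xi(x)=\tfrac12\big[6\pi(1-\eta)(\tilde d(x)-\xi)_+\big]^{2/3}.$$

The inequality $v\le e^{-\beta_\xi}$ holds for $\xi=L/2$. Decrease $\xi$, and suppose that equality first occurs for some $\xi\ge\xi_0$, at a point $x_0$. Put $q^2/2=\beta_\xi(x_0)$ and $2a=\beta_\xi'(x_0)$.

By (9), $v(x_0)\lesssim1/d(x_0)\le1/\xi_0$, so $q$ is large if $\xi_0$ is. Moreover $|qa|\le(1-\eta)\pi$ and $d(x_0)\gtrsim q^3$. Within a distance $q^{5/2}$ of $x_0$ we have $\beta_\xi''=O(q^{-5/2})$. Beyond that distance, the right side of (16) exceeds 1 for $\gamma=\lambda^{-8}q^{-2}$. So (16) holds in case (B), which Lemma 3 forbids. Hence $v\le e^{-\beta_{\xi_0}}$ for a constant $\xi_0(\eta)$, and (5) follows.

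Such flatness requires many crossings. Take an interval $I$ of length $\sqrt d$ at a large distance $d$ from the ends of the ramp. Let $\vartheta_0$ be the value of $\vartheta$ at its centre, and put $q=(1-\eta)(6\pi d)^{1/3}$. By (5), (10) and (13), $|G*w|\lesssim\vartheta_0q^Ce^{-q^2/2}$ on $I$. For small $c$, the function

$$F=\big[w-c\vartheta_0\cos((q-1)x)\big]1_I$$

has the sign of $-u$ on $I$, because $m$ and $1-m$ are $\gtrsim\vartheta_0$ there. At points of $I$ farther than $2q$ from its ends,

$$G*F=-c\vartheta_0e^{-(q-1)^2/2}\big[\cos((q-1)x)+o(1)\big].$$

Gaussian convolution cannot increase the number of sign changes [14]. Thus $u$ changes sign at least $(1-o(1))\,q|I|/\pi$ times in $I$. Summing over intervals and letting $\eta\to0$ gives

$$N\ge(1-o(1))\frac2\pi\int_0^{L/2}(6\pi x)^{1/3}dx=(c_*-o(1))L^{4/3}.$$

It remains to show that the band cannot be much flatter than (5). We exclude holes of successively smaller size, starting with a weighted estimate that reaches back to the corner.

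**Lemma 4.** *There is a constant $C_1$ such that, for all large $X\le L/2$, there is no hole of size $K=C_1(X\ln X)^{1/2}$ at $X$.*

*Proof.* Suppose there is one. Use the cut functions, multiply them by $L$, and drop the mark $\#$. Put

$$a=\ln X,\qquad f=e^{ax}V,\qquad S_s=\int e^{sx}|u|\,dx,\qquad S=S_{2a}.$$

For large $C_1$, the errors $\tau$ contribute $O(1)$ to every integral below. By (15) and (10),

$$\int e^{2ax}uw=e^{a^2}\int e^{2ax}V(x)\,[\mathcal M(D)V+b_0](x+a)\,dx+O(1).$$

The term with $b_0$ is $O(1)$, since $|b_0(x)|\lesssim e^{-x_+^2}$. The other term equals $(2\pi)^{-1}\int\mathcal M(k+ia)e^{ika}|\hat f|^2dk$. With (12), this gives

$$S\lesssim X^C+\int(|k|+a)\big(1+e^{(a^2-k^2)/3}\big)|\hat f(k)|^2dk.\tag{23}$$

We need two bounds on $\hat f$. By (9), the part $x<0$ of $S_s$ is $\lesssim1+s^{-3/2}$. By Hölder's inequality, the parts $x>0$ of $S_s$ and $S_{2a-s}$ have a product $\lesssim X^CS$. The Laplace transform $\tilde V(s)=\int e^{sx}V\,dx$ equals $e^{-s^2/4}\tilde u(s)$. The first bound is therefore

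$$|\hat f(k)|^2\le e^{(k^2-a^2)/2}S_a^2\lesssim X^Ce^{(k^2-a^2)/2}(S+1).\tag{24}$$

For the second, use the kernel $-1/(\pi r^2)$ of $|D|$ and the identity $(\cosh ar-1)/r^2=\int_0^as\cosh((a-s)r)\,ds$. They give

$$\langle f,|D|f\rangle=\int e^{2ax}V\,|D|V\,dx+\frac1\pi\int_0^as\,\tilde V(s)\tilde V(2a-s)\,ds.\tag{25}$$

Since $s^2+(2a-s)^2\ge2a^2$, the last term is $\lesssim X^Ce^{-a^2/2}(S+1)$.

To treat the first term, write $b_0=b_1-g*b_1$, with $b_1$ piecewise linear and supported in $x\le0$. By (10),

$$|D|V=g*n-b_1+O(\tau),\qquad n=w+\mathcal N(D)V+b_1.$$

The kernel of $\mathcal N(D)$ is $O((1+x^2)^{-1})$, so $\int_x^{x+1}|n|\lesssim X+|x|$. The first term of (25) equals

$$e^{-a^2}\int e^{2ax}u(x)\,n(x-a)\,dx+O(1).$$

By (13) with $J\simeq X^2$, it is $\lesssim X^Ce^{-a^2}(S+1)+1$. Hence

$$\int|k||\hat f|^2dk\lesssim X^C\big(e^{-a^2/2}S+1\big).\tag{26}$$

In (23), use (24) where $k^2\le a^2-C_2a$, and (26) elsewhere. We obtain

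$$S\lesssim X^C+X^{C-C_2/6}(S+1)+X^{C+C_2/3}\big(e^{-a^2/2}S+1\big).$$

Choose $C_2>6C$. For large $X$ the terms containing $S$ are absorbed on the left, leaving $S\le e^{C_3a}$ for a constant $C_3$. But Lemma 1 on $[C_3,C_3+1]$ gives $S\gtrsim e^{2C_3a}$, a contradiction. ∎

Two more uses of Lemma 3 complete the argument. Both employ a barrier

$$\beta=\Gamma(x-\xi)_+^p,\qquad\tfrac23\le p<1.$$

Suppose that there is a hole at a large $X$, with $K^2$ a sufficiently large multiple of $X^p$. Take the least $\xi$ for which $v^\#\le e^{-\beta}$ everywhere. In both applications we shall find that $\xi>0$. By Lemma 2, equality then holds at some $x_0\in(\xi,X)$.

Put $q^2/2=\beta(x_0)$ and $a=\beta'(x_0)/2=pq^2/[4(x_0-\xi)]$. The inequality $(1+z)_+^p\ge1+pz-(1-p)z^2$, valid for all real $z$, gives

$$\beta(x_0+y)\ge\tfrac12q^2+2ay-\frac{8(1-p)a^2}{p^2q^2}\,y^2.\tag{27}$$

The bound (5) gives $q\gtrsim x_0^{1/3}$. The requirement $d(x_0)\ge2R$ holds in cases (A) and (B), because $x_0\ge pq^2/(4a)$.

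*First barrier.* Fix a large constant $x_1$. By Lemma 4, some $x'\in[x_1,4x_1]$ has $v(x')\ge\exp(-Cx_1\ln x_1)$. Take

$$\Gamma=C'\ln x_1,\qquad p=1-c'/\ln^2x_1,\qquad p'=(1+p)/2,$$

with $C'$ large and then $c'$ small. Suppose that there is a hole with $K^2=X^{p'}$, where $X$ is large compared with $x_1$. The point $x'$ forces $\xi\ge x_1/2$. Thus $q\gtrsim x_1^{1/3}$ and $x_0-\xi\ge1$, so

$$q^{-3(1-p)}\lesssim a\le\Gamma\lesssim\lambda .$$

Our choice of $c'$ makes the coefficient of $y^2$ in (27) at most $\min(1,a^2)/(20q^2)$. Finally, $q^2+20a^2/\gamma\lesssim\Gamma^3X^p\ll K^2$. This is case (A) of Lemma 3, which is impossible. Hence there is no hole with $K^2=X^{p'}$ once $X$ exceeds a constant, for a fixed $p'<1$.

*Second barrier.* Suppose that there is a hole with $K=C_4X^{1/3}$, and put

$$\mu(x)=-\ln\max_{x'\ge x}v^\#(x').$$

On any fixed range of large $x$, and for $X$ large enough, (5) and the first barrier give $x^{2/3}\lesssim\mu(x)\lesssim x^{p'}$. Since $p'<1$, the function $\mu$ cannot double at every doubling of $x$. So, given a large constant $x_2$, there is an $x_3\ge x_2$, bounded independently of $X$ and $L$, such that $\mu(2x_3)\le2\mu(x_3)$.

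Let $j$ be the least positive integer with $(12\pi jx_3)^{2/3}\ge4\mu(x_3)$. It is also bounded. Take $p=2/3$ and $\Gamma=\frac12(12\pi j)^{2/3}$, so that $qa=2\pi j$ at the point of contact.

Some point beyond $2x_3$ has $v^\#\ge e^{-2\mu(x_3)}$, which forces $\xi\ge x_3$. It follows that $q^2/2\ge\mu(x_3)$, and

$$j\lesssim1+\mu(x_3)^{3/2}/x_3\lesssim q^{3-2/p'},\qquad a\lesssim q^{2-2/p'} .$$

For large $x_2$ we therefore have $a\le\lambda^{-6}$, and (27) implies (16) with $\gamma=\lambda^{-8}q^{-2}$. Also $q^2+20a^2/\gamma\lesssim(jX)^{2/3}$, which is below $cK^2$ if $C_4$ is large. Since $\cos qa=1$, this is case (B), which is impossible. There is thus no hole of size $C_4X^{1/3}$ at any large $X\le L/2$, and (6) is proved.

For the upper bound on $N$, put $K=C_4X^{1/3}$. Some $x'$ within $5K$ of $X$ has $|u(x')|\ge\vartheta e^{-K^2}$, whereas $|u|\lesssim\vartheta e^{CK^2}$ on the complex disc of radius $20K$ about $x'$. By Jensen's formula, $u$ has $O(K^2)$ zeros in $[X-5K,X+5K]$. Their mean density is therefore $O(X^{1/3})$. On the bounded range next to the corner, Lemma 1 and Jensen's formula give $O(1)$ zeros. Summing over both halves of the ramp gives $N\lesssim L^{4/3}$, which completes the proof of Theorem 2. ∎

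The Hartree ground state of a wide edge thus consists of completely filled and completely empty stripes in the orbit centre. Their mean spacing is of order $\ell(\ell/d)^{1/3}$, and their boundaries are channels of alternating direction. The orbitals average over many stripes, so the density remains smooth. Indeed, (5) provides a hole of size $d^{1/3}$ at every point far from the ends, and the proof of Lemma 2 then gives $\rho=\rho_++O(1/L)$ along the ramp. This reconciles the comb with the electrostatic picture [1].

The energies involved are very small. As an indication, the asymptotic exponent in (5) is about $-30$ at the middle of a ramp with $L=50\ell$. We therefore expect temperature or disorder to restore the usual compressible response in real samples. Exchange, which is omitted here as in Ref. [4], acts on a much larger energy scale [7].

Theorem 2 does not cover Landau level mixing or the stripes of higher levels, such as those of the $\nu=6$ calculation in Ref. [4]. For these we have proved only Theorem 1. The constant in the upper bound of (7) is also not explicit. The half-period argument suggests that $N/L^{4/3}\to c_*$, but we have not proved this limit.
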